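\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{exas}[thm]{Examples}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\Th}{\mathbb{T}}
\newcommand{\Thh}{\mathbb{T}_{\mathsf{h}}}
\newcommand{\Tobs}{\mathbb{T}_{\mathsf{obs}}}
\newcommand{\Tua}{\mathbb{T}_{\mathsf{ua}}}
\newcommand{\Init}{\mathbf{0}}
\newcommand{\Unit}{\mathbf{1}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\J}{\mathsf{J}}
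\newcommand{\refl}{\mathsf{refl}}
\newcommand{\suc}{\mathsf{suc}}
\newcommand{\Lift}{\mathsf{Lift}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\fl}{\mathsf{fill}}
\newcommand{\glue}{\mathsf{glue}}
\newcommand{\Good}{\mathsf{Good}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\loc}[1]{\lceil #1\rceil}
\DeclareMathOperator{\Map}{Map}

\title[Conservativity of higher observational type theory]{Higher observational type theory is conservative\\ over homotopy type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In higher observational type theory, identity types compute: an equality between pairs is a pair of equalities, an equality between functions is a function between equalities, and transport computes on these type formers and on univalence.
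We prove that these strict equalities are conservative over homotopy type theory, also in the presence of arbitrary axioms.
We show that every locally cartesian closed $\infty$-category with enough univalent universes and natural numbers is presented by a model of the observational theory.
Both results also hold for the extension of homotopy type theory in which univalence is a strict equality between the types $\Id_{\UU}(A,B)$ and $A \simeq B$.
The models are built from homotopically constant cubical objects, and no normalization theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

A dependent type theory has an internal equality, given by its identity types, and a strict equality, which the type checker uses silently.
Homotopy type theory (HoTT) characterizes the identity types of pairs, functions and types~\cite[Chapter 2]{HoTT}, but only up to equivalence.
Each use of these equivalences has to be written in a term, and then accounted for in every later proof about that term.
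One would like them to be strict equalities, provided that this does not change which statements are provable.

With Uniqueness of Identity Proofs (UIP), questions of this kind are answered by Hofmann's conservativity theorem~\cite{Hofmann}.
Without UIP, Bocquet~\cite{Bocquet20,Bocquet23} reduces the conservativity of an equational extension to an acyclicity condition, which he expects to follow from a suitable normalization proof.
Cavallo and Sattler~\cite{CavalloSattler} and Kraus~\cite{Kraus} have recently obtained conservativity results for some features of cubical type theories.

Identity types that compute on type formers are the basis of observational type theory, developed for sets in~\cite{OTT} and for groupoids in~\cite{LicataHarper}.
Its untruncated version, \emph{higher observational type theory}, was proposed by Altenkirch, Kaposi and Shulman~\cite{AKS,ShulmanTalks} and is being implemented in the proof assistant Narya~\cite{Narya}.

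\begin{exas}\label{exas:intro}
The following strict equalities hold in the version $\Tobs$ of that theory studied here.
\begin{itemize}
\item $\Id_{A\times B}((a,b),(a',b')) = \Id_A(a,a')\times\Id_B(b,b')$.
\item $\Id_{A\to B}(f,g) = \Pi(a,a':A).\ \Id_A(a,a')\to\Id_B(f\,a,g\,a')$.
\item $\Id_{\Nat}(\suc\,m,\suc\,n)=\Id_{\Nat}(m,n)$.
\item The action of terms on equalities preserves identities and composition, and commutes with pairing, projections, abstraction and application.
\item A one-to-one correspondence $R$ between $A$ and $B$ gives a term of $\Id_{\UU}(A,B)$. The dependent identity type over this term is $R$, and transport along it is the function determined by $R$.
\end{itemize}
\end{exas}

To our knowledge, it was not known whether such a theory can be interpreted in $\infty$-toposes, or whether it proves new statements of HoTT.
There were reasons for caution.
Its equations are those of internal parametricity~\cite{ACKS}, a principle that contradicts excluded middle.
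Its proposed semantics uses the cubical sets of Bezem, Coquand and Huber~\cite{BCH}, whose homotopy theory differs from the classical one; see~\cite{ACCRS}.

We answer both questions.
The theory $\Tobs$ has a model in every $\infty$-topos, and it is conservative over HoTT.
We prove the same for a second theory $\Tua$, which only adds equations to HoTT, among them the strict equality of $\Id_{\UU}(A,B)$ and $A\simeq B$.

Mac Lane's coherence theorem can be proven either by analyzing free monoidal categories or by a Yoneda embedding.
Bocquet's method follows the first proof, and ours follows the second.
We embed the syntax of HoTT in a category of simplicial presheaves, and pass to cubical objects in that category.
On cubical objects the observational equations hold up to isomorphism.
We keep only the families that are homotopically constant in the cubical direction, so that the homotopy theory does not change.
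We then equip every type with codes and transport operations for all of its iterated identity types.
This data is contractible, and it can be defined recursively so as to turn the isomorphisms into equalities.
Finally, a logical relation compares the resulting model with the syntax.

Several ingredients come from earlier work.
The action of the cubical shift on dependent products and relations is known from~\cite{BCM,BCH,CavalloHarper,ACKS}.
The idea of defining a universe coinductively, using the right adjoint of the shift, is from~\cite{ShulmanTalks}.
We rely on Shulman's strict univalent universes~\cite{ShulmanToposes}.
Cherradi~\cite{Cherradi} interprets type theory in an $\infty$-category through its presheaves, and the internal language conjecture for HoTT itself has recently been proven in~\cite{Maruyama,Petrowitsch}; we do not use these results.
Our logical relation is related to the conservativity proof for two-level type theory~\cite{2LTT} and to the proofs of homotopy canonicity~\cite{KapulkinSattler,BocquetRezk}.

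The scope of the result is as follows.
The rules of higher observational type theory are still evolving.
We combine the equations for identity types of~\cite{ShulmanTalks} with transport operations in the style of~\cite{Narya}, and we keep the strict $\beta$-rule of $\J$.
We impose no rules for transport in the universes themselves, or for the higher transports in types obtained from univalence, and we make no claim about canonicity.
Our notion of conservativity is the logical one, which is weaker than the Morita equivalence of~\cite{Bocquet20}.

\subsection*{Outline of the paper}

Section~\ref{sec:background} fixes the base theory and states the results that we use.
Section~\ref{sec:theories} defines $\Tobs$ and $\Tua$.
Section~\ref{sec:standard} sets up the category in which our models live, and Section~\ref{sec:models} constructs them.

\begin{thm*}[Simplified statement of Theorem~\ref{thm:models}]
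Every locally cartesian closed $\infty$-category with enough univalent universes and natural numbers is presented by a model of $\Tobs$, and by a model of $\Tua$.
\end{thm*}

Section~\ref{sec:conservativity} applies these constructions to the syntax of HoTT and proves the main theorem.

\begin{thm*}[Simplified statement of Theorem~\ref{thm:main}]
If a type of HoTT is inhabited in $\Tobs$ or in $\Tua$, then it is inhabited in HoTT.
This remains true when any family of axioms stated in HoTT is added to both theories.
\end{thm*}

\section{Background}\label{sec:background}

\subsection{Metatheory and basic notations}

We work in ZFC with enough inaccessible cardinals, and use $\infty$-categories as in~\cite{HTT}.
The $\infty$-topos of presheaves on $\CC$ is $\CP(\CC)$.
A functor is \textbf{lcc} if it preserves finite limits and dependent products; Yoneda embeddings are lcc.
A functor $G$ with a left adjoint $F$ is lcc as soon as the maps $F(X\times_{GZ}GY)\to FX\times_Z Y$ are invertible.
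We call this the Frobenius condition.

\subsection{The base theory}

Our models are cumulative categories with families (CwFs) with universes, with the conventions of~\cite{Bocquet20}.
There are presheaves $\Ty_n$ of types of level $n$, maps $\Lift:\Ty_n\to\Ty_{n+1}$ and types $\UU_n:\Ty_{n+1}$.
There are isomorphisms $\Tm(\Lift\,A)\cong\Tm(A)$ and $\Tm(\UU_n)\cong\Ty_n$, which we leave implicit.
The generic type over $\UU_n$ is $\El$, and the empty context is $\diamond$.
A model is \textbf{contextual} if its contexts are the telescopes of types.
Every model has a contextual core, whose contexts are its closed telescopes.

The theory $\Thh$ has, at each level, $\Sigma$- and $\Pi$-types with strict $\beta$ and $\eta$, and identity types.
At level $0$ it has a unit type $\Unit$ with strict $\eta$, and natural numbers $\Nat$.
The based eliminator $\J$ and the eliminator of $\Nat$ target all levels and have strict $\beta$-rules.
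Finally, $\Thh$ has closed constants witnessing function extensionality and univalence at each level.

A \textbf{family of axioms} $X$ is a well-ordered family of constants, each having a closed type formed in $\Thh$ from the previous ones.
For $\Th$ equal to $\Thh$ or an extension of it, $\Init_{\Th}[X]$ denotes the model of $\Th$ freely generated by $X$.
Excluded middle, resizing, and higher inductive types with internal computation rules can be presented in this way.

\begin{defi}
An extension $\Th$ of $\Thh$ is \textbf{conservative} if, for every $X$, every type of $\Init_{\Thh}[X]$ (in any context) that has a term in $\Init_{\Th}[X]$ already has a term in $\Init_{\Thh}[X]$.

A morphism $F:\CM\to\CN$ is a \textbf{weak contextual equivalence} if, for every type $A$ of $\CM$ and term $a'$ of $FA$, there is a term $a$ of $A$ such that $\Id(Fa,a')$ is inhabited.
\end{defi}

\subsection{Universes in $\infty$-categories}

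A map $e:E\to B$ in a locally cartesian closed $\infty$-category is \textbf{univalent} if the map from $B$ to the object of equivalences between fibres of $e$ is invertible.
In an $\infty$-topos, this says that $B$ is a subobject of an object classifier, so being a pullback of $e$ is a local property~\cite{GepnerKock}.

\begin{defi}\label{def:hierarchy}
A \textbf{hierarchy} consists of univalent maps $e_n:E_n\to B_n$ for $n\geq0$, and an object $N$ with maps $z:1\to N$ and $s:N\to N$, subject to the conditions below.
We say that a map is \textbf{$n$-classified} if it is a pullback of $e_n$, and \textbf{classified} if this holds for some $n$.
An object is classified if its map to $1$ is.
\begin{enumerate}
\item The $n$-classified maps contain the identities and are closed under composition, diagonals and dependent products.
\item The map $e_n$ and the object $B_n$ are $(n+1)$-classified.
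\item The object $N$ is $0$-classified and $0$-truncated, $s$ is a monomorphism, and the subobject $\{x\mid sx=z\}$ of $N$ is pulled back from a subobject of $1$.
\item Let $Z\to\Gamma\times N$ be classified, let $d$ be a section of it over $z$, and let $f:Z\to Z$ lie over $s$. Then there is a section $u$ with homotopies of sections $uz\simeq d$ and $us\simeq fu$.
\end{enumerate}
\end{defi}

Each condition has a generic instance, built from finite limits and dependent products.
Hence lcc functors preserve hierarchies.
Every Grothendieck $\infty$-topos has a hierarchy, given by its object classifiers for an increasing sequence of large inaccessible cardinals.

Let $\CM$ be a contextual model of $\Thh$.
Call a projection $\Gamma.A\to\Gamma$ \textbf{trivial} if $A$ is contractible.
Let $\gamma:\CM\to\CM_\infty$ be the $\infty$-categorical localization at the trivial projections.
By Brown's factorization lemma, it is also the localization at the homotopy equivalences.

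\begin{thm}[{\cite{AKL,Kapulkin}, \cite[\S\S7.5--7.6]{Cisinski}}]\label{thm:loc}
The $\infty$-category $\CM_\infty$ is locally cartesian closed.
The functor $\gamma$ preserves the terminal object and the pullbacks of projections.
It sends $\Pi$-types to dependent products and identity types to diagonals.
The set $\pi_0\Map(1,\gamma(\diamond.A))$ is the set of closed terms of $A$ up to internal equality.
\end{thm}

It follows that the universes and the natural numbers of $\CM$ form a hierarchy in $\CM_\infty$, because the generic instances of the conditions are rules or theorems of $\Thh$.

\subsection{Simplicial presheaves}\label{ssec:spsh}

Let $\CD$ be a small simplicial category, and let $\CE$ be the category of simplicial presheaves on $\CD$ with the injective model structure, which presents $\CP(\CD)$.
We use the following standard facts; see~\cite{ShulmanToposes,GepnerKock}.

The category $\CE$ is a topos.
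The model structure is simplicial and right proper, and its cofibrations are the monomorphisms.
Pullbacks of fibrations, and dependent products of fibrations along fibrations, are fibrations and compute the same operations in $\CP(\CD)$.
Every section of a fibration in $\CP(\CD)$ is represented by a strict section.
A right adjoint whose left adjoint preserves monomorphisms preserves trivial fibrations; this applies to dependent products along arbitrary maps.

An object is \textbf{discrete} if its values are discrete simplicial sets.
A subobject is \textbf{full} if it is objectwise a union of connected components; the full subobjects correspond to the subobjects in $\CP(\CD)$.
Trivial cofibrations are bijective on components.
Thus maps between discrete objects, and inclusions of full subobjects, are fibrations.

\begin{thm}[{\cite[\S\S5, 6, 8]{ShulmanToposes}}]\label{thm:shulman}
For every sufficiently large inaccessible cardinal $\kappa$ there is a univalent fibration $\El\to V^\kappa$ with $\kappa$-small fibres, whose base is fibrant and smaller than the next inaccessible, with the following property.
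Let $p:A\to\Gamma$ be a fibration with $\kappa$-small fibres and let $\Gamma'\subseteq\Gamma$.
Then every cartesian square from $p|_{\Gamma'}$ to $\El\to V^\kappa$ extends to a cartesian square from $p$.
\end{thm}

\section{Observational type structures}\label{sec:theories}

\subsection{Higher observational type theory}

We describe additional structure on a contextual model of $\Thh$, following the global style of presentation of~\cite{ACKS}.
The context $P\Gamma$ should be read as two copies of $\Gamma$ together with an equality between them.

\begin{defi}\label{def:cubical}
A \textbf{cubical structure} consists of the following.
\begin{enumerate}
\item A functor $P$ on contexts with $P\diamond=\diamond$, and natural transformations $\partial_0,\partial_1:P\to\id$, $\rho:\id\to P$ and $\varsigma:PP\to PP$, such that
\begin{gather*}
\partial_\varepsilon\circ\rho=\id,\qquad \varsigma\circ\varsigma=\id,\qquad P\partial_\varepsilon\circ\varsigma=\partial_\varepsilon P,\qquad \varsigma\circ\rho P=P\rho,\\
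P\varsigma\circ\varsigma P\circ P\varsigma=\varsigma P\circ P\varsigma\circ\varsigma P.
\end{gather*}
\item For $A:\Ty_n(\Gamma)$ and $a:\Tm(\Gamma,A)$, naturally in $\Gamma$, a type and a term
\[ A^\bullet(a_0,a_1):\Ty_n(P\Gamma,\ a_0:A[\partial_0],\ a_1:A[\partial_1]),\qquad a^\bullet:\Tm(P\Gamma,\ A^\bullet(a[\partial_0],a[\partial_1])). \]
\item The equation $P(\Gamma,a:A)=(P\Gamma,a_0,a_1,a_2:A^\bullet(a_0,a_1))$. Here $P$ sends the projection to the projection, $a[\partial_\varepsilon]=a_\varepsilon$ and $a^\bullet=a_2$.
\item The equations $\Id_A(a,b)=A^\bullet[\rho](a,b)$ and $\refl_a=a^\bullet[\rho]$.
\end{enumerate}
\end{defi}

Thus $A^\bullet$ is the dependent identity type, $a^\bullet$ is the action of $a$ on equalities, and $\varsigma$ transposes squares.
Naturality says that the action on equalities is strictly functorial.
For a type $B$ over $\Gamma.A$ we write $B^\bullet(a_2;b_0,b_1)$, leaving $a_0$ and $a_1$ implicit.

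\begin{defi}\label{def:obs}
A cubical structure is \textbf{observational} if
\begin{align*}
(\Sigma\,A\,B)^\bullet(u_0,u_1)&=\Sigma(a_2:A^\bullet(u_0.1,u_1.1)).\ B^\bullet(a_2;u_0.2,u_1.2),\\
(\Pi\,A\,B)^\bullet(f_0,f_1)&=\Pi a_0.\ \Pi a_1.\ \Pi(a_2:A^\bullet(a_0,a_1)).\ B^\bullet(a_2;f_0\,a_0,f_1\,a_1),\\
(\Lift\,A)^\bullet&=\Lift\,(A^\bullet),\\
\Unit^\bullet(x_0,x_1)&=\Unit=\Nat^\bullet(0,0),\\
\Nat^\bullet(\suc\,m,\suc\,n)&=\Nat^\bullet(m,n),\\
\Nat^\bullet(0,\suc\,n)&=\Nat^\bullet(\suc\,m,0),
\end{align*}
if $(\suc\,n)^\bullet=n^\bullet$, and if $(-)^\bullet$ commutes with pairing, projections, abstraction, application and the lifting of terms.
For instance $(\lambda a.\,b)^\bullet=\lambda a_0\,a_1\,a_2.\,b^\bullet$.
\end{defi}

The last displayed type, which is independent of $m$ and $n$, serves as the empty type.

\begin{defi}\label{def:transport}
\textbf{Transport operations} consist, naturally in $A:\Ty_n(\Gamma)$, of terms over $P\Gamma$
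\begin{align*}
a_0:A[\partial_0]&\vdash\tr^{\to}_A(a_0):A[\partial_1],& a_0:A[\partial_0]&\vdash\fl^{\to}_A(a_0):A^\bullet(a_0,\tr^{\to}_A(a_0)),\\
a_1:A[\partial_1]&\vdash\tr^{\gets}_A(a_1):A[\partial_0],& a_1:A[\partial_1]&\vdash\fl^{\gets}_A(a_1):A^\bullet(\tr^{\gets}_A(a_1),a_1).
\end{align*}
They must satisfy the following equations, and their mirror images.
The operations of $\Lift\,A$ are those of $A$.
For $\Nat$ we have $\tr^\to(n)=n$ and $\fl^\to(n)=\refl$.
For $\Sigma$-types, with $\ell=\fl^\to_A(a)$,
\[ \tr^\to(a,b)=(\tr^\to_A(a),\tr^\to_B(\ell;b)),\qquad \fl^\to(a,b)=(\ell,\fl^\to_B(\ell;b)). \]
For $\Pi$-types, with $a'=\tr^\gets_A(a_1)$ and $\ell=\fl^\gets_A(a_1)$,
\[ \tr^\to(f_0)=\lambda a_1.\ \tr^\to_B(\ell;f_0\,a'),\qquad \fl^\to(f_0)=\lambda a_0\,a_1\,a_2.\ \tr^\to_C(q;\fl^\to_B(\ell;f_0\,a')). \]
In the last equation, $C$ is the type $B^\bullet(x_2;f_0\,x_0,f_1\,x_1)$ in the context $(P\Gamma,f_0,f_1,x_0,x_1,x_2)$, taken at $f_1=\tr^\to(f_0)$.
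The path $q$ is given by $\rho$ on $(P\Gamma,f_0,f_1)$.
On the last three variables it goes from $(a',a_1,\ell)$ to $(a_0,a_1,a_2)$, and is obtained by applying $\varsigma$ to the square $\fl^\gets_{\Id_A}(\ell,a_2;\refl_{a_1})$.
\end{defi}

\begin{defi}\label{def:glue}
A \textbf{univalence structure} assigns a term $\glue(R,w):\Id_{\UU_n}(A_0,A_1)$, naturally in $\Gamma$, to the following data:
types $A_0,A_1:\Ty_n(\Gamma)$ and $R:\Ty_n(\Gamma.A_0.A_1)$, and a proof $w$ that all the types $\Sigma a_1.\,R(a_0,a_1)$ and $\Sigma a_0.\,R(a_0,a_1)$ are contractible.
We require that
\[ \El^\bullet(\glue(R,w);a_0,a_1)=R(a_0,a_1), \]
and that the pairs $(\tr^\to_{\El},\fl^\to_{\El})$ and $(\tr^\gets_{\El},\fl^\gets_{\El})$ along $\glue(R,w)$ are the centres of contraction given by $w$.
\end{defi}

A model of $\Tobs$ is a contextual model of $\Thh$ with an observational cubical structure, transport operations and a univalence structure.
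This notion is essentially algebraic, so the free models $\Init_{\Tobs}[X]$ exist.
The eliminator $\J$ and the operations $\tr$ act on the same identity types, but no strict equality relates them.

\subsection{Strict univalence}

We write $p_*$ for the transport defined from $\J$, and $A\simeq B$ for any of the standard types of equivalences of~\cite[Chapter 4]{HoTT}.

\begin{defi}\label{def:ua}
The theory $\Tua$ extends $\Thh$ by the equations $\Id_{\Unit}(x,y)=\Unit$ and
\begin{align*}
\Id_{\Sigma AB}(u,v)&=\Sigma(p:\Id(u.1,v.1)).\ \Id(p_*(u.2),v.2),&\refl&=(\refl,\refl),\\
\Id_{\Pi AB}(f,g)&=\Pi(a:A).\ \Id(f\,a,g\,a),&\refl&=\lambda a.\,\refl,\\
\Id_{\Lift A}(a,b)&=\Lift\,\Id_A(a,b),&\refl&=\refl,\\
\Id_{\UU_n}(A,B)&=\Lift\,(A\simeq B),&\refl&=\id_A,
\end{align*}
and by the equation $e_*(a)=e(a)$ for transport in $\El$ along an equivalence $e:A\simeq B$.
\end{defi}

\section{Standard models in cubical objects}\label{sec:standard}

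Let $\square$ be the category of~\cite{BCH}.
Its objects are $\langle m\rangle$ for $m\geq0$.
A map $\langle k\rangle\to\langle m\rangle$ is an $m$-tuple whose entries are $0$, $1$ or variables among $x_1,\dots,x_k$, with no variable repeated.
Composition is substitution.

In this section and the next, we fix a small simplicial category $\CA$ and a hierarchy in $\CP(\CA)$.
Let $\CE$ be the category of simplicial presheaves on $\CA\times\square$.
It presents the $\infty$-topos $\CX$ of cubical objects in $\CP(\CA)$.
The constant diagram functor $\CP(\CA)\to\CX$ is fully faithful, because $\langle0\rangle$ is terminal.
It satisfies the Frobenius condition, because colimits in $\CP(\CA)$ are universal.
It therefore carries the hierarchy to a hierarchy in $\CX$, for which we keep the same names.

\subsection{Small fibrations}

Choose inaccessible cardinals $\kappa_0<\kappa_1<\cdots$ to which Theorem~\ref{thm:shulman} applies, such that $\CA$ and the hierarchy have $\kappa_0$-small presentations.
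A fibration is \textbf{$n$-small} if it has $\kappa_n$-small fibres and is $n$-classified in $\CX$.
These fibrations are closed under pullbacks, composition and dependent products.

By univalence, $e_n$ is classified by a monomorphism $B_n\to V^{\kappa_n}$ of $\CX$.
Let $V_n\subseteq V^{\kappa_n}$ be the corresponding full subobject.
Then $\El\to V_n$ presents $e_n$, and $V_n\to1$ is $(n+1)$-small.
A \textbf{code} for an $n$-small fibration is a cartesian square from it to $\El\to V_n$.

\begin{lem}\label{lem:codes}
The codes for an $n$-small fibration $A\to\Gamma$ are the sections of a trivial fibration over $\Gamma$, whose formation commutes with pullbacks.
\end{lem}
\begin{proof}
Take the object of triples consisting of $x:\Gamma$, $v:V_n$ and an isomorphism $A_x\cong\El_v$.
Any cartesian square from an $n$-small fibration to $\El\to V^{\kappa_n}$ lands in $V_n$.
So the lifting property against monomorphisms is Theorem~\ref{thm:shulman}.
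\end{proof}

\subsection{The shift functor}

Define $P:\CE\to\CE$ by $(PX)_m=X_{m+1}$.
The faces, degeneracy and symmetry in the last coordinates give transformations $\partial_\varepsilon$, $\rho$ and $\varsigma$ as in Definition~\ref{def:cubical}(1).
The functor $P$ preserves weak equivalences, and has both adjoints by Kan extension.
For a map $p:A\to\Gamma$, we write
\[ Dp:\ PA\longrightarrow P\Gamma\times_{\Gamma\times\Gamma}(A\times A), \]
or $DA$ when $p$ is clear.
The base of $D^kp$ lies over $P^k\Gamma$.
If $p'$ is the pullback of $p$ along $\sigma$, then $D^kp'$ is the pullback of $D^kp$ along $P^k\sigma$.

Let $I\in\CE$ be the discrete object represented by $\langle1\rangle$, constant over $\CA$.

\begin{lem}\label{lem:spans}
The slice $\CE/I$ is equivalent to the category of spans $Y_0\gets Y_\bullet\to Y_1$ in $\CE$, with the following properties.
\begin{enumerate}
\item The object $X\times I$ corresponds to $X\gets PX\to X$.
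\item A map $Y\to Z$ over $I$ is a weak equivalence if and only if its three components are. It is a fibration if and only if the maps $Y_\varepsilon\to Z_\varepsilon$ and $Y_\bullet\to Z_\bullet\times_{Z_0\times Z_1}(Y_0\times Y_1)$ are.
\item The left adjoint $L$ of $P$ sends $X$ to the object corresponding to the constant span on $X$. The endpoints give a monomorphism $X\sqcup X\to LX$. The unit $X\to PLX$ is a monomorphism, and its image is disjoint from $P(X\sqcup X)$.
\end{enumerate}
\end{lem}
\begin{proof}
Every object of $\square/\langle1\rangle$ is isomorphic to a constant map $\varepsilon:\langle m\rangle\to\langle1\rangle$, or to a last projection $\langle m+1\rangle\to\langle1\rangle$.
Denote these by $(\varepsilon,m)$ and $(\bullet,m)$.
Since variables cannot be repeated, the maps $(\bullet,k)\to(\bullet,m)$ correspond to the maps $\langle k\rangle\to\langle m\rangle$.
So do the maps $(\varepsilon,k)\to(\varepsilon,m)$ and $(\varepsilon,k)\to(\bullet,m)$, and there are no others.
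Hence $\square/\langle1\rangle\simeq\{0\to\bullet\gets1\}\times\square$.
This gives the equivalence and (1).

The equivalence preserves and reflects monomorphisms and objectwise weak equivalences.
The injective fibrations of spans are the Reedy fibrations, which gives (2).

By (1), $P$ is $-\times I$ followed by evaluation at $\bullet$, so $L$ is as stated.
The object $PI$ is the coproduct of the constant paths $I$ and one generic point, and $Y_\bullet$ is the fibre of $PY\to PI$ over that point.
The unit is the inclusion of this fibre for $Y=LX$, whereas $P(X\sqcup X)$ lies over the constant paths.
\end{proof}

\begin{prop}\label{prop:shift}
Let $p:A\to\Gamma$ and $B\to A$ be $n$-small fibrations.
\begin{enumerate}
\item The map $Dp$ is an $n$-small fibration. The two maps $PA\to\partial_\varepsilon^*A$ are trivial fibrations. The object $\Gamma\times_{P\Gamma}PA$, with the map $\rho$ from $A$, is a path object for $p$.
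\item The fibrations $D(\Sigma_AB)$ and $D(\Pi_AB)$ are canonically isomorphic to the right-hand sides in Definition~\ref{def:obs}, with $DA$ and $DB$ for $A^\bullet$ and $B^\bullet$. Under these isomorphisms, $P$ commutes with the operations on sections listed there.
\item Let $A_0,A_1\to\Gamma$ and $R\to A_0\times_\Gamma A_1$ be $n$-small, and assume that both maps $R\to A_\varepsilon$ are weak equivalences. Then the span $A_0\gets R\to A_1$ defines an $n$-small fibration $g$ over $L\Gamma$. It restricts to $A_0$ and $A_1$ over the endpoints, and $Dg$ restricts to $R$ along the unit.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Applying Lemma~\ref{lem:spans}(2) to $p\times I$ shows that $Dp$ is a fibration, and so are the maps $PA\to\partial_\varepsilon^*A$.
In $\CX$, the map $p$ is a pullback of $e_n$, which is a map of constant cubical objects.
Therefore $PA\to\partial_\varepsilon^*A$ is invertible in $\CX$.
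For the same reason $Dp$ is a pullback of $De_n$, which is the diagonal of $e_n$.
Finally, $A\to\Gamma\times_{P\Gamma}PA$ is a section of a pullback of $PA\to\partial_0^*A$, hence a weak equivalence.

(2) The functor $-\times I:\CE\to\CE/I$ preserves dependent sums and products.
The right-hand sides are the usual formulas for dependent sums and products of spans~\cite{ShulmanInverse}.

(3) The map $g$ is a fibration with the stated restrictions by Lemma~\ref{lem:spans}, and its fibres are $\kappa_n$-small.
There are weak equivalences over $L\Gamma$
\[ (A_0\gets R\to A_1)\ \longleftarrow\ LR\ \longrightarrow\ LA_0\ \longrightarrow\ (A_0\gets\Gamma\times_{P\Gamma}PA_0\to A_0). \]
The last object is the pullback of $A_0$ along the transpose $L\Gamma\to\Gamma$ of $\rho$.
Hence $g$ is $n$-classified.
\end{proof}

\subsection{Natural numbers}

As $N$ is $0$-truncated, we can present it by a discrete object that is constant over $\square$.
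This presentation need not have an eliminator with strict $\beta$-rules, so we enlarge it by a contractible factor.
An \textbf{algebra} is an object $K$ with maps $z:1\to K$ and $s:K\to K$.

\begin{lem}\label{lem:Q}
There is a $\kappa_0$-small algebra $Q$ in $\CE$ such that:
\begin{enumerate}
\item $Q\to1$ is a trivial fibration, and $PQ\to Q\times Q$ is an isomorphism;
\item $[z,s]:1\sqcup Q\to Q$ is a monomorphism;
\item $Q$ is the union of a continuous transfinite chain $(Q_\alpha)$ with $Q_0=\emptyset$ and $s^{-1}(Q_{\alpha+1})\subseteq Q_\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
We first work in simplicial presheaves on $\CA$.
We define a continuous chain $(T_\alpha)$ with $T_0=\emptyset$, and compatible monomorphisms $1\sqcup T_\alpha\to T_{\alpha+1}$.
Let $T_1=1$.
For $\alpha>0$, put $T_{<\alpha}=\bigcup_{\beta<\alpha}T_\beta$, and let $T_{\alpha+1}$ be a $\kappa_0$-small injective object containing the pushout of $T_\alpha\gets1\sqcup T_{<\alpha}\to1\sqcup T_\alpha$.
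If an element first appears at stage $\alpha$, then its successor first appears at stage $\alpha+1$.
Choose a regular cardinal $\lambda<\kappa_0$ larger than the domains of a generating set of monomorphisms.
Then $T=T_\lambda$ is injective and satisfies (2) and (3).

Evaluation at $\langle0\rangle$ preserves monomorphisms, and its right adjoint $\sharp$ is given by $(\sharp T)_m=T^{2^m}$.
Put $Q=\sharp T$ and $Q_\alpha=\sharp T_\alpha$.
Property (1) is immediate.
Properties (2) and (3) persist because $\sharp$ preserves limits, directed unions and the empty object.
\end{proof}

\begin{lem}\label{lem:rec}
Let $K$ be an algebra whose successor is a monomorphism.
Let $Z\to\Gamma\times K\times Q$ be a fibration, with a section $d$ over $z$ and a map $f:Z\to Z$ over $s$.
If there is a section $u$ with fibrewise homotopies $uz\simeq d$ and $us\simeq fu$, then there is a section $v$ with $vz=d$ and $vs=fv$.
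\end{lem}
\begin{proof}
Let $Z'\to\Gamma\times K\times Q$ be the trivial fibration whose fibre over $x$ consists of the elements $y$ of $Z_x$ equipped with a path from $u(x)$ to $y$.
The first homotopy lifts $d$ to a section $d'$ of $Z'$ over $z$.
Applying $f$ to paths and composing with the second homotopy lifts $f$ to $f':Z'\to Z'$.
It suffices to solve the equations for $(Z',d',f')$.

We define $v$ over $\Gamma\times K\times Q_\alpha$ by recursion on $\alpha$, so that the equations hold wherever their left-hand sides are defined.
At limit stages we take unions.
At stage $\alpha+1$, the equations prescribe $v$ on the part of the image of $[z,s]$ that lies over $Q_{\alpha+1}$.
This prescription is well defined by Lemma~\ref{lem:Q}(2), and only involves values from stage $\alpha$ by Lemma~\ref{lem:Q}(3).
It agrees with stage $\alpha$ on the overlap.
We extend from the union of these two subobjects, using that $Z'$ is a trivial fibration.
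\end{proof}

\subsection{Standard models}

\begin{defi}\label{def:standard}
A \textbf{standard model} is a cumulative CwF with universes over $\CE$, equipped with the type formers and constructors of $\Thh$, such that:
\begin{enumerate}
\item $\Ty_n$ is represented by an object $U_n$ with a trivial fibration $U_n\to V_n$, and terms are sections of pullbacks of $\El$;
\item up to the specified isomorphisms, $\UU_n$ is $U_n$, $\Lift$ does not change the underlying fibration, and $\Unit$, $\Sigma$ and $\Pi$ are given by identities, composition and dependent products;
\item the identity types, with $\refl$, are path objects;
\item $\Nat$ is the algebra $N\times Q$.
\end{enumerate}
\end{defi}

As $\CE$ is locally cartesian closed, the premises of each rule are represented by an object, which we call its \textbf{generic context}.
An operation defined over the generic context is stable under substitution.

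\begin{prop}\label{prop:standard}
Every standard model extends to a model of $\Thh$.
The localization of its contextual core is the full subcategory of classified objects of $\CX$.
\end{prop}
\begin{proof}
Let $G$ be the generic context of a type, a point, a motive and a base case for $\J$.
Let $S\to G$ be the fibration of based paths.
Its section $\iota$ given by $\refl$ is a trivial cofibration, by (3).
So the base case extends to a section of the motive over $S$, which defines $\J$ with a strict $\beta$-rule.
The eliminator of $\Nat$ is obtained over its generic context from Definition~\ref{def:hierarchy}(4) and Lemma~\ref{lem:rec}.
The type formers compute the corresponding operations of $\CX$.
Hence function extensionality holds because dependent products preserve limits, and univalence holds because $e_n$ is univalent.

Since $U_n\to V_n$ has a section, every $n$-small fibration is isomorphic to a type.
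The contextual core is thus equivalent to the full subcategory of $\CE$ on the objects that are $n$-small for some $n$.
Its homotopy equivalences are the weak equivalences.
This subcategory consists of fibrant and cofibrant objects and is closed under cotensors with simplices.
So its localization is its simplicial nerve, by the dual of~\cite[Proposition 1.3.4.7]{HA}.
\end{proof}

\section{Models of the strict equalities}\label{sec:models}

\subsection{Decorated fibrations}

By Proposition~\ref{prop:shift}, the observational equations hold in $\CE$ up to isomorphism.
To obtain equalities, we let a type carry a choice of all of its iterated identity types.

\begin{defi}
A \textbf{transport structure} on an $n$-small fibration $A\to\Gamma$ is a pair of sections of the two trivial fibrations $PA\to\partial_\varepsilon^*A$.
It amounts to operations $\tr^\to,\fl^\to,\tr^\gets,\fl^\gets$, and we call $(\tr^\to,\tr^\gets)$ its \textbf{$\tr$-part}.

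A \textbf{decoration} of $A$ is a sequence $(c_k,t_k)_{k\geq0}$, where $c_k$ is a code for $D^kA$ and $t_k$ is a transport structure on $D^kA$.
No compatibility is required between these data.
The \textbf{shift} of the decoration is the decoration $(c_{k+1},t_{k+1})_{k\geq0}$ of $DA$.
\end{defi}

Decorations can be pulled back, and pullback commutes with the shift.
Because of $c_0$, there is at most one isomorphism between two decorated fibrations over $\Gamma$.
We identify isomorphic decorated fibrations, and their sections.

\begin{prop}\label{prop:universe}
The decorated $n$-small fibrations are represented by a $\kappa_{n+1}$-small object $U_n$.
The map $c_0:U_n\to V_n$ is a trivial fibration.
\end{prop}
\begin{proof}
Fix $\chi:\Gamma\to V_n$, and consider one component $c_k$ (with $k\geq1$) or $t_k$ of a decoration of $\chi^*\El$.
Let $i=k$ in the first case and $i=k+1$ in the second.
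By Lemma~\ref{lem:codes} and Proposition~\ref{prop:shift}(1), the component consists of sections of trivial fibrations between objects over $P^i\Gamma$.
These are the pullbacks along $P^i\chi$ of the corresponding trivial fibrations for $\El\to V_n$.
Taking dependent products, we obtain a trivial fibration $T\to P^iV_n$ such that the component is a lift of $P^i\chi$ to $T$.

Let $F$ be the right adjoint of $P^i$.
The lifts of $P^i\chi$ to $T$ are the lifts of $\chi$ along $V_n\times_{FP^iV_n}FT\to V_n$.
This map is a trivial fibration, since $P^i$ preserves monomorphisms.
Let $U_n$ be the product over $V_n$ of these countably many trivial fibrations.
All the objects involved are $\kappa_{n+1}$-small.
\end{proof}

We take $\Ty_n=\CE(-,U_n)$, so that types are decorated fibrations.
Every $n$-small fibration admits a decoration.

\subsection{The model of higher observational type theory}

\begin{con}\label{con:cubical}
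For a type $A$, let $A^\bullet$ be $DA$ with the shifted decoration, and let the transport operations of $A$ be $t_0$.
For a term $a$, let $a^\bullet$ be the section given by $Pa$.
Define $\Id$ and $\refl$ by Definition~\ref{def:cubical}(4); they form path objects by Proposition~\ref{prop:shift}(1).

Let $\UU_n$ be the $(n+1)$-small fibration $U_n\to1$, with any decoration.
Fix a level $n+1$ code for $\El\to V_n$.
Let $\Lift$ compose every $c_k$ with this code and leave every $t_k$ unchanged.
Then $\Lift$ commutes with $(-)^\bullet$ and with transport.
\end{con}

The equation for $(\Pi\,A\,B)^\bullet$ specifies the decoration of a dependent product in terms of three nested dependent products.
Moreover, the formula for $\fl$ uses the transport of $B^\bullet$, which lies one step further in the decoration of $B$.
We have to check that this recursion is well founded.

\begin{prop}\label{prop:pi}
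Dependent sums and products of decorated fibrations can be decorated, naturally in the context, so that their equations in Definitions~\ref{def:obs} and~\ref{def:transport} hold.
\end{prop}
\begin{proof}
Let $A$ be a decorated fibration and let $B$ be an $n$-small fibration over $A$.
Write $A_0,A_1,A_2$ for the decorated fibrations $A[\partial_0],A[\partial_1],A^\bullet$.
Proposition~\ref{prop:shift}(2) gives isomorphisms
\begin{equation}\label{eq:pi}
D^{k+1}(\Pi_AB)\ \cong\ D^k(\Pi_{A_0}\Pi_{A_1}\Pi_{A_2}B_2),
\end{equation}
where $B_2$ is the pullback of $DB$ along evaluation.
We omit this pullback and the weakenings from the notation.
We define three sequences of natural operations, each by recursion on $k$, for all $A$ and $B$ at once.

The operation $C^A_k$ sends codes for $D^kB$ to codes for $D^k\Pi_AB$.
Choose a code for the generic dependent product over $\Sigma(v:V_n).\,(\El_v\to V_n)$.
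Together with $c_0(A)$, it defines $C^A_0$.
Using~\eqref{eq:pi}, put $C^A_{k+1}=C^{A_0}_k\circ C^{A_1}_k\circ C^{A_2}_k$.

The operation $T^A_k$ sends pairs of maps $(\tr^\to,\tr^\gets)$ for $D^kB$ to such pairs for $D^k\Pi_AB$.
Let $T^A_0$ be the formula for $\tr$ in Definition~\ref{def:transport}.
This is possible because the formula uses no structure on $B$ other than $\tr^\to_B$ and $\tr^\gets_B$.
Put $T^A_{k+1}=T^{A_0}_k\circ T^{A_1}_k\circ T^{A_2}_k$.

The operation $F^A_k$ takes a transport structure $t$ on $D^kB$ and a pair $\tau=(\tr^\to,\tr^\gets)$ for $D^{k+1}B$.
It returns a transport structure on $D^k\Pi_AB$, whose $\tr$-part is the image under $T^A_k$ of the $\tr$-part of $t$.
Let $F^A_0$ be given by the formulas of Definition~\ref{def:transport}.
In them, the path $q$ depends only on the decoration of $A$, and $\tr_C$ is a pullback of $\tau$.
Now set
\[ \widehat F^A_k(t,\tau)=(F^A_k(t,\tau),\,T^A_{k+1}\tau), \]
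and let $F^A_{k+1}$ be the first component of $\widehat F^{A_0}_k\circ\widehat F^{A_1}_k\circ\widehat F^{A_2}_k$.
Its $\tr$-part is given by $T^A_{k+1}$, as required.

When $B$ has a decoration $(c_k,t_k)$ with $\tr$-parts $\tau_k$, we decorate $\Pi_AB$ by $C^A_k(c_k)$ and $F^A_k(t_k,\tau_{k+1})$.
The $\tr$-parts of this decoration are the $T^A_k(\tau_k)$.
The recursive clauses therefore say that its shift is the decoration of $\Pi_{A_0}\Pi_{A_1}\Pi_{A_2}B_2$, and the case $k=0$ gives the equations for transport.
The identification of the two decorated fibrations is the canonical isomorphism, so the equations on terms follow from Proposition~\ref{prop:shift}(2).

For dependent sums we have $D^{k+1}(\Sigma_AB)\cong D^k(\Sigma_{A_2}B_2)$, where $A_2$ and $B_2$ are pullbacks of $DA$ and $DB$.
We define the component $0$ of the decoration from the components $0$ of $A$ and $B$, using a generic code and the formulas of Definition~\ref{def:transport}.
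We define its component $k+1$ as the component $k$ for $(A_2,B_2)$.
\end{proof}

\begin{con}\label{con:nat}
We define $\Unit$ and $\Nat$.
Let $\chi:N\times N\to\Omega$ classify the diagonal in the topos $\CE$, and let $O\subseteq\Omega$ be its image.
As a quotient of $N\times N$, the object $O$ is discrete and constant over $\square$.
So $\top:1\to O$ is a fibration.
Its pullback along the surjection $\chi$ is the diagonal of $N$, so it is $0$-small by locality.

For $k\geq1$, the map $D^k\top$ is the identity of $1$, and the transport structures on all $D^k\top$ are unique.
Choose a code $c_0$ for $\top$.
For $k\geq1$, let $c_k$ be the pullback of $c_0$ along the point $\top$.
This decorates $\top$.
Let $\Unit$ be the pullback of this decorated fibration along $\top$; it equals its own shift.

By Lemma~\ref{lem:Q}(1), the object $N\times Q$ is $0$-small, and $D(N\times Q)$ is the pullback of $\top$ along
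\[ (N\times Q)^2\longrightarrow N^2\xrightarrow{\ \chi\ }O. \]
Decorate $N\times Q$ with any code $c_0$, the transport structure $t_0$ given by $\rho$, and the shift pulled back from $\top$.
Definition~\ref{def:hierarchy}(3) gives
\[ \chi(z,z)=\top,\qquad\chi(sm,sn)=\chi(m,n),\qquad\chi(z,sn)=\chi(sm,z). \]
These imply the equations for $\Nat^\bullet$.
The equation $(\suc\,n)^\bullet=n^\bullet$ holds because $\top$ is a monomorphism.
\end{con}

We now have a standard model, hence a model of $\Thh$ by Proposition~\ref{prop:standard}.

\begin{prop}\label{prop:glue}
This model has a univalence structure.
\end{prop}
\begin{proof}
Let $G$ be the generic context of the data $(A_0,A_1,R,w)$.
Because of $w$, both maps $R\to A_\varepsilon$ are weak equivalences.
Let $g$ be the $n$-small fibration over $LG$ given by Proposition~\ref{prop:shift}(3).
We look for a decoration of $g$ such that:
\begin{enumerate}
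\item over $G\sqcup G\subseteq LG$, it consists of the decorations of $A_0$ and $A_1$;
\item over the unit $G\subseteq PLG$, its shift is the decoration of $R$, and $t_0$ consists of the centres of contraction of $w$.
\end{enumerate}
Each component of a decoration consists of sections of trivial fibrations between objects over some $P^iLG$.
Condition (1) prescribes it over $P^i(G\sqcup G)$.
When $i\geq1$, condition (2) prescribes it over $P^{i-1}G$.
These two subobjects of $P^iLG$ are disjoint, by Lemma~\ref{lem:spans}(3) and because $P$ preserves limits and colimits.
So each component extends from their union.

The resulting map $LG\to U_n$ transposes to a map $G\to PU_n$, whose endpoints are $A_0$ and $A_1$ by (1).
This is a term $\glue$ of $\Id_{\UU_n}(A_0,A_1)$.
Its equations are condition (2).
\end{proof}

\begin{prop}\label{prop:obs}
There is a standard model whose contextual core is a model of $\Tobs$.
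\end{prop}
\begin{proof}
We have verified everything except Definition~\ref{def:cubical}(3), which holds in $\CE$ up to a canonical isomorphism.
On telescopes, we take that equation as a recursive definition of $P$.
By induction on a telescope $\Delta$, the object of $\CE$ underlying $P\Delta$ is canonically isomorphic to the shift of the object underlying $\Delta$.
We transport the action of $P$ on morphisms, the transformations $\partial_\varepsilon,\rho,\varsigma$, and all the other operations along these isomorphisms.
This preserves their equations.
\end{proof}

\subsection{The model of strict univalence}

\begin{prop}\label{prop:ua}
There is a standard model that is a model of $\Tua$.
\end{prop}
\begin{proof}
For an object $W$ over $V_n$, let $\Phi W\to V_n$ be the full subobject of
\[ \Sigma(A:V_n).\ \Sigma(H:\El_A\times\El_A\to W).\ \Pi(a:\El_A).\ \El_{H(a,a)} \]
on the triples $(A,H,r)$ for which $(H,r)$ is a path object for $\El_A$.
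The map $\Phi V_n\to V_n$ is a fibration.
It is a weak equivalence because the diagonal of $e_n$ is $n$-classified, and by univalence is so in an essentially unique way.

An element of $\Phi W$ is an element $(A,H,r)$ of $\Phi V_n$ with a lift of $H$ to $W$.
Thus $\Phi$ preserves trivial fibrations and limits of towers.
The limit $U_n$ of $V_n\gets\Phi V_n\gets\Phi^2V_n\gets\cdots$ is therefore a terminal $\Phi$-coalgebra, and $U_n\to V_n$ is a trivial fibration.
Put $\Ty_n=\CE(-,U_n)$.
The coalgebra structure defines $\Id$ and $\refl$.
We define $\J$ from each level to itself as in Proposition~\ref{prop:standard}.

Let $G=\Sigma(A:U_n).\,(\El_A\to U_n)$.
A code for the generic dependent product makes $G$ an object over $V_n$.
We make it a $\Phi$-coalgebra by sending $(A,B)$ to
\[ H(f,g)=(A,\ a\mapsto\Id_{B(a)}(f\,a,g\,a)),\qquad r(f)=\lambda a.\,\refl. \]
This is a path object because dependent products preserve diagonals in $\CX$.
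The coalgebra morphism $G\to U_n$ defines $\Pi$, and the fact that it is a morphism gives the equations for $\Pi$ in Definition~\ref{def:ua}.

In the same way, the right-hand sides for $\Sigma$, $\Unit$ and $\Lift$ are path objects.
They define coalgebra structures on $G$ over $V_n$, on $1$ over $V_0$, and on $U_n$ over $V_{n+1}$, and hence define these type formers.
For $\Nat$, take any lift to $U_0$ of a code for $N\times Q$.
For $\UU_n$, take the point of $\Phi U_{n+1}\cong U_{n+1}$ given by a code for $U_n$, the family $\Lift\,(A\simeq B)$ and the identity equivalences.
This is a path object because $e_n$ is univalent.

We have a standard model, and we define the remaining eliminators as in Proposition~\ref{prop:standard}, with one precaution.
Let $G'$ be the generic context for $\J$ from level $n+1$ to level $n$, and let $\iota:G'\to S$ be as in that proof.
Let $G''=\Sigma(A:U_n).\,\El_A$ be the subobject of $G'$ where the type is $\UU_n$ and the motive is $\El$.
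Over $S|_{G''}$ we prescribe $\J$ to be $e(a)$.
This agrees with the base case over $\iota(G'')$, since $\id_A(a)=a$.
The inclusion $\iota(G')\cup S|_{G''}\subseteq S$ is a trivial cofibration by 2-out-of-3, so the prescription extends to $S$.
\end{proof}

\begin{thm}\label{thm:models}
Let $\CC$ be a small locally cartesian closed $\infty$-category with a hierarchy in which every object is classified.
Let $\Th$ be $\Tobs$ or $\Tua$.
Then there is a contextual model $\CN$ of $\Th$ and an equivalence $\CN_\infty\simeq\CC$ that matches the hierarchies.
\end{thm}
\begin{proof}
Let $\CA$ be a simplicial category presenting $\CC$, and give $\CP(\CA)$ the image of the hierarchy under the Yoneda embedding.
The functor $\CC\to\CX$ is fully faithful and lcc, so its essential image consists of the classified objects.
We conclude by Propositions~\ref{prop:standard}, \ref{prop:obs} and~\ref{prop:ua}.
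\end{proof}

In particular the theorem applies to any Grothendieck $\infty$-topos, restricted as usual to the objects classified by a chosen sequence of universes.

\section{Conservativity}\label{sec:conservativity}

We now fix a family of axioms $X$ and put $\CM=\Init_{\Thh}[X]$.
The site $\CA$ will be the ordinary category of contexts of $\CM$.
This choice lets us use the strict Yoneda embedding next to the homotopical one.

\subsection{Presheaves over the syntax}

Let $h:\CM\to\CP(\CM)$ be the Yoneda embedding.
Restriction along $\gamma$ is a fully faithful functor $\gamma^*:\CP(\CM_\infty)\to\CP(\CM)$, with a left adjoint $\gamma_!$.
Its image consists of the presheaves that invert the trivial projections.
Let $j:\CM_\infty\to\CP(\CM)$ be the Yoneda embedding followed by $\gamma^*$.
The unit of the adjunction gives natural maps $\eta:h\Gamma\to j\Gamma$.

\begin{lem}\label{lem:stable}
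Every pullback of a unit $Y\to\gamma^*\gamma_!Y$ is inverted by $\gamma_!$.
The functor $j$ is lcc.
\end{lem}
\begin{proof}
Consider the class of maps all of whose pullbacks are inverted by $\gamma_!$.
As colimits are universal, membership can be tested on pullbacks to representables.
Trivial projections are stable under substitution, so the class contains their images under $h$.

The class is closed under coproducts, pushouts and transfinite composition.
If it contains $f$ and $gf$, then it contains $g$; hence it is closed under codiagonals.
The small object argument builds the units from the trivial projections by these operations, which proves the first claim.

The map $Y\times_{\gamma^*Z}\gamma^*Z'\to\gamma^*(\gamma_!Y\times_ZZ')$ is a pullback of a unit.
So $\gamma^*$ satisfies the Frobenius condition, and $j$ is lcc.
\end{proof}

We apply Sections~\ref{sec:standard} and~\ref{sec:models} to the image under $j$ of the hierarchy of $\CM_\infty$.
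Thus $B_n=j(\diamond.\UU_n)$ and $N=j(\diamond.\Nat)$.
We view $h\Gamma$ as a discrete object of $\CE$, constant over $\square$, and $j\Gamma$ as an object of $\CX$.
The functor $h:\CM\to\CE$ preserves pullbacks of projections and sends all maps to fibrations.

Let $Y$ be any object of $\CE$, and let $A:Y\to h(\diamond.\UU_n)$.
We write $|A|\to Y$ for the pullback of $h(\diamond.\UU_n.\El)$ along $A$.
It is the family of syntactic terms of $A$.
We write $\loc A\to Y$ for the pullback of $e_n$ along $\eta A$.
Naturality of $\eta$ gives a map $\eta:|A|\to\loc A$ over $Y$.

\begin{lem}\label{lem:ext}
Every $m$-classified family over $|A|$ extends uniquely to an $m$-classified family over $\loc A$.
Every section of it extends uniquely to a section of the extension.
Here uniqueness means that the space of extensions is contractible.
\end{lem}
\begin{proof}
It suffices to show that $\Map(-,B_m)$ and $\Map(-,E_m)$ invert $\eta$.
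Since $B_m$ and $E_m$ are constant over $\square$ and in the image of $\gamma^*$, it is enough that $\gamma_!$ inverts $\eta$ in each cubical degree.
Each degree of $Y$ is a colimit of representables, so we may assume $Y=h\Gamma$.
In that case $\loc A=h\Gamma\times_{j\Gamma}j(\Gamma.A)$, and we have maps
\[ h(\Gamma.A)=|A|\longrightarrow\loc A\longrightarrow j(\Gamma.A). \]
The composite is a unit and the second map is a pullback of a unit.
We conclude by Lemma~\ref{lem:stable}.
\end{proof}

Since $Y$ is arbitrary, the lemma holds fibrewise, and we use it in this form.
In particular, any map from $|A|$ to a classified family over $Y$ extends uniquely to $\loc A$.

\begin{lem}\label{lem:formers}
We have $\loc{\Unit}\simeq1$, $\loc{\Nat}\simeq N$, $\loc{\UU_n}\simeq B_n$ and $\loc{\Lift\,A}\simeq\loc A$, compatibly with $\eta$.
For a family of syntactic types $B$ over $|A|$, let $\widehat B$ be the extension of $\loc B$ to $\loc A$.
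Then there are equivalences
\begin{align*}
\loc{\Sigma\,A\,B}&\simeq\Sigma(x:\loc A).\,\widehat B(x),&\eta(a,b)&\mapsto(\eta a,\eta b),\\
\loc{\Pi\,A\,B}&\simeq\Pi(x:\loc A).\,\widehat B(x),&\eta f&\mapsto\text{the extension of }a\mapsto\eta(f\,a),\\
\loc{\Id_A(a,b)}&\simeq\{\text{paths from }\eta a\text{ to }\eta b\},&\eta(\refl)&\mapsto\text{the constant path}.
\end{align*}
\end{lem}
\begin{proof}
The first four equivalences hold by definition.
For the others we may assume that $Y=h\Gamma$, where $\Gamma$ is the context of $\CM$ that classifies the arguments of the type former.
Then $\loc A$ and $\widehat B$ are the pullbacks of $j(\Gamma.A)$ and $j(\Gamma.A.B)$ along $h\Gamma\to j\Gamma$.

By Theorem~\ref{thm:loc} and Lemma~\ref{lem:stable}, $j$ sends $\Sigma$-, $\Pi$- and identity types to composites, dependent products and diagonals.
These are exhibited by the images of pairing, application and reflexivity.
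The formulas on the right express the naturality of $\eta$ with respect to these three morphisms.
\end{proof}

\subsection{Comparison with a standard model}

Let $\CN$ be a standard model for this hierarchy, with eliminators.
Consider $A:Y\to h(\diamond.\UU_n)$ and $A':Y\to U_n$.
A \textbf{relation} between them is a fibration $R\to|A|\times_Y\El_{A'}$.

\begin{defi}
A relation $R$ is \textbf{good} if $R\to|A|$ is a weak equivalence, and the resulting map $g:|A|\to\El_{A'}$ of $\CX$ extends to an equivalence $\loc A\simeq\El_{A'}$.
\end{defi}

If $R$ is good, then $R(a,a')$ is equivalent to the object of paths from $g(a)$ to $a'$, so $R$ is $n$-classified.
By the uniqueness in Lemma~\ref{lem:ext}, goodness is stable under pullback and local on $Y$.
It therefore defines a full subobject $\Good_n(A,A')$ of $(|A|\times\El_{A'}\to V_n)$.
These objects form a fibration
\[ \Good_n\longrightarrow h(\diamond.\UU_n)\times U_n \]
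with $\kappa_{n+1}$-small fibres.

\begin{lem}\label{lem:good}
The fibration $\Good_n$ is a good relation between the universes $\UU_n$ of $\CM$ and of $\CN$.
\end{lem}
\begin{proof}
By univalence, an $n$-classified relation whose projection to $|A|$ is an equivalence is the same as a map $|A|\to\El_{A'}$.
By Lemma~\ref{lem:ext}, this is the same as a map $\loc A\to\El_{A'}$.
So $\Good_n(A,A')$ is the object of equivalences $\loc A\simeq\El_{A'}$.
By univalence again, it is the object of paths from $\eta A$ to $A'$ in $B_n\simeq U_n$.
Hence $\Good_n$ is the graph of $\eta:|\UU_n|\to\loc{\UU_n}\simeq U_n$.
\end{proof}

\begin{prop}\label{prop:compare}
The constants for function extensionality and univalence and the axioms of $X$ can be interpreted in $\CN$ in such a way that the induced morphism $\CM\to\CN$ is a weak contextual equivalence.
\end{prop}
\begin{proof}
We construct a model $\CG$ of $\Thh$ with morphisms to $\CM$ and $\CN$.
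A context of $\CG$ is a triple $(\Gamma,\Gamma',Y)$ with $\Gamma$ in $\CM$, $\Gamma'$ in $\CE$, and a map $Y\to h\Gamma\times\Gamma'$.
A type of level $n$ is a triple $(A,A',R)$, where $A$ and $A'$ are types over $\Gamma$ and $\Gamma'$, and $R:Y\to\Good_n$ lies over them.
A term is a triple $(a,a',r)$, where $r$ is a section of $R(a,a')$ over $Y$.
The extended context consists of $\Gamma.A$, $\Gamma'.A'$ and the total object of $R$.

The premises of each rule have a generic context in $\CG$.
Its first two components are the generic contexts of $\CM$ and $\CN$, and its third is built from the objects $\Good_n$ by dependent sums and products.
We make all the choices below over these contexts.
Only the third components have to be defined.

\begin{itemize}
\item The relation for $\UU_n$ is $\Good_n$, which is good by Lemma~\ref{lem:good}.
Its terms are exactly the types of level $n$.

\item The relation for $\Unit$ is the terminal one, and the relation for $\Lift\,A$ is $R_A$.
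For $\Sigma$- and $\Pi$-types we take codes for
\begin{align*}
R_\Sigma(u,u')&=\Sigma(r:R_A(u.1,u'.1)).\ R_B(r;u.2,u'.2),\\
R_\Pi(f,f')&=\Pi(a:|A|).\ \Pi(a':\El_{A'}).\ \Pi(r:R_A(a,a')).\ R_B(r;f\,a,f'a').
\end{align*}
They are fibrations with $\kappa_n$-small fibres, and they validate the strict $\beta$- and $\eta$-rules.
To see that they are good, use the goodness of $R_A$ to identify $\El_{A'}$ with $\loc A$ and $R_A$ with the graph of $\eta$.
The goodness of $R_B$ and Lemma~\ref{lem:ext} then identify $\El_{B'}$ with $\widehat B$.
The two relations become the graphs of the maps described in Lemma~\ref{lem:formers}.

\item For identity types, we are given $(a,a',r)$ and $(b,b',s)$.
Under the same identification, $r$ and $s$ are paths from $\eta a$ to $a'$ and from $\eta b$ to $b'$.
Lemma~\ref{lem:formers} and conjugation by these paths give an equivalence $\loc{\Id(a,b)}\simeq\El_{\Id(a',b')}$.
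Represent its composite with $\eta$ by a map $g$ of $\CE$.
Let $R_{\Id}(p,p')$ be the object of simplicial paths from $g(p)$ to $p'$; it is good.
When $(b,b',s)=(a,a',r)$, there is a homotopy from $g(\refl)$ to $\refl$, which we take as the third component of $\refl$.

\item For $\J$, let $Y$ be the third component of the generic context of a type, a point, a motive $C$ and a base case $(d,d',r_d)$.
Let $S\to Y$ be the third component of its extension by a based path, and let $\iota:Y\to S$ be given by $\refl$.
We need a section of the classified fibration
\[ Z=R_C(\J(d,p),\J(d',p'))\longrightarrow S. \]
By the $\beta$-rules of $\CM$ and $\CN$, $r_d$ is a section of $\iota^*Z$, and the section of $Z$ has to restrict to it.

By goodness, $S$ is equivalent over $Y$ to $|\Sigma b.\,\Id(a,b)|$.
By Lemma~\ref{lem:formers}, $\loc{\Sigma b.\,\Id(a,b)}\simeq Y$.
So Lemma~\ref{lem:ext} applies to $S\to Y$, and it follows that restriction along the section $\iota$ is an equivalence on the spaces of sections of $Z$.
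This restriction is a Kan fibration, because $\iota$ is a monomorphism.
It is therefore surjective.

\item The relation for $\Nat$ relates $n:|\Nat|$ to $(x,q):N\times Q$ when $\eta n=x$.
It is a pullback of a map between discrete objects, hence a fibration.
Its total object is $|\Nat|\times Q$, so it is good.
It is closed under zero and successor, by naturality of $\eta$.

For the eliminator, we have to solve the equations of Lemma~\ref{lem:rec} for a classified fibration over $Y\times|\Nat|\times Q$.
By Lemma~\ref{lem:ext}, this fibration and its successor map extend to $Y\times N$.
Definition~\ref{def:hierarchy}(4) gives a solution up to homotopy there, which we restrict.
The successor of $|\Nat|$ is a monomorphism, since the predecessor is a strict retraction of it.
So Lemma~\ref{lem:rec} gives a strict solution.

\item We interpret the constants by recursion, starting with function extensionality and univalence and continuing with $X$.
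Suppose that the type of a constant $c$ has been interpreted as $(A,A',R)$.
As $R\to|A|$ is a trivial fibration, $c$ lifts to a term $(c,c',r)$.
We interpret $c$ by this term in $\CG$, and by $c'$ in $\CN$.
\end{itemize}

Since $\CM$ is freely generated, we obtain a section of $\CG\to\CM$.
Let $F:\CM\to\CN$ be its composite with the other projection.
For every closed type $A$, the section provides an equivalence $j(\diamond.A)\simeq\El_{FA}$ in $\CX$, which sends $\eta a$ to $Fa$ for each closed term $a$.

The functor $j:\CM_\infty\to\CX$ is fully faithful.
So, by Theorem~\ref{thm:loc}, every global point of $j(\diamond.A)$ is homotopic to some $\eta a$.
Hence every closed term of $FA$ is homotopic to some $Fa$, and it is then internally equal to $Fa$ because the identity types of $\CN$ are path objects.
Terms in arbitrary contexts reduce to closed terms, using $\Lift$ and $\Pi$-types.
\end{proof}

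\begin{thm}\label{thm:main}
The theories $\Tobs$ and $\Tua$ are conservative over $\Thh$.
More precisely, let $\Th$ be one of them and let $X$ be a family of axioms.
Then there is a model $\CN$ of $\Th$ and a morphism $\Init_{\Th}[X]\to\CN$ such that the composite
\[ \Init_{\Thh}[X]\longrightarrow\Init_{\Th}[X]\longrightarrow\CN \]
is a weak contextual equivalence.
\end{thm}
\begin{proof}
Take the standard model of Proposition~\ref{prop:obs} or~\ref{prop:ua}, and interpret the constants as in Proposition~\ref{prop:compare}.
No equation of $\Th$ mentions these constants, so the contextual core $\CN$ is a model of $\Th$ with an interpretation of $X$.
This defines $\Init_{\Th}[X]\to\CN$, and the composite is the morphism $F$ of Proposition~\ref{prop:compare}.

If a type $A$ of $\Init_{\Thh}[X]$ has a term in $\Init_{\Th}[X]$, then $FA$ has a term in $\CN$.
Since $F$ is a weak contextual equivalence, $A$ has a term in $\Init_{\Thh}[X]$.
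\end{proof}

Applied to identity types, the theorem shows that two terms of HoTT with the same type that become equal in $\Th$, strictly or internally, were already internally equal.
It also shows that every family of axioms consistent with HoTT, such as excluded middle, is consistent with $\Th$.

\subsection*{Towards a Morita equivalence}

Theorem~\ref{thm:main} turns a term $t$ of $\Th$, whose type belongs to HoTT, into a term of HoTT that is equal to $t$ in $\CN$.
We have not shown that this equality is provable in $\Th$ itself.

\begin{conj}
For $\Th=\Tobs$ and $\Th=\Tua$, the morphisms $\Init_{\Thh}[X]\to\Init_{\Th}[X]$ are weak contextual equivalences.
\end{conj}

A natural approach is to construct the model $\CG$ over $\Init_{\Th}[X]$ and to make it a model of $\Th$.
This would require a version of the decorations of Section~\ref{sec:models} for relations.

\end{document}
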